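\documentclass{article}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{{\bf Rooted complete minors in \\ uniquely colorable graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \setlength{\parindent}{0em}
  \setlength{\parskip}{1.5ex}

  Now that Hadwiger's Conjecture has been refuted, the strongest linear bound that can still hold for all graphs is $\chi(G) \leq \frac{3}{2} h(G)$,
  where $h(G)$ is the order of a largest clique minor. We prove this bound for all uniquely colorable graphs, together with a rooted version:
  if $G$ is uniquely $k$-colorable, then any $\lfloor 2k/3 \rfloor$ vertices of distinct colors are the roots of a complete minor.
  It follows that every graph with $N$ optimal colorings satisfies $\chi(G) \leq \frac{3}{2} h(G)+\log_2 N$.
  We also obtain Hadwiger's original bound under either of two stronger forms of unique colorability.
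\end{abstract}

Hadwiger conjectured in 1943 that the chromatic number $\chi(G)$ of a graph $G$ never exceeds the order $h(G)$ of its largest clique minor~\cite{Hadwiger}.
This holds for $\chi(G) \leq 6$~\cite{RST}, but in 2026 it was disproved by OpenAI~\cite{OpenAI}.
A modification of that construction by Ryan gives, for every $\varepsilon>0$, graphs with arbitrarily large $h(G)$ and
$\chi(G) \geq (\frac{3}{2}-\varepsilon)h(G)$ (see~\cite{PostleWood}); all these examples have no anticlique of order $3$.
In the other direction, Norin and Steiner proved that $\chi(G)/h(G)$ is bounded~\cite{NorinSteiner}, and Postle and Wood gave an explicit bound, far above $\frac{3}{2}$~\cite{PostleWood}.
They regard the determination of the best constant as the natural successor of Hadwiger's problem, with $\frac{3}{2}$ as a plausible answer.
Indeed, Steiner had conjectured earlier that $\chi(G) \leq \lceil \frac{3}{2}h(G) \rceil$, even for hypergraphs~\cite{Steiner}.

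Kriesell~\cite{Kriesell2017} proposed to study these questions for graphs with few optimal colorings, and above all for uniquely $k$-colorable graphs.
He asked for a clique minor of order $k$ whose branching sets contain $k$ prescribed vertices of distinct colors.
Such a minor exists if there is no anticlique of order $3$~\cite{Kriesell2017} and, as Kriesell and Mohr showed, in line graphs~\cite{KriesellMohr};
without prescribed vertices it exists for $k \leq 10$~\cite{Kriesell2021}.
The last two results use only that the union of any two color classes is connected.
For large $k$, this property alone does not force a clique minor of order more than $(\frac{2}{3}+o(1))k$,
by a construction found independently in~\cite{Reed}, \cite{BKT}, and~\cite{BHLN}.
The colorings in that construction are not optimal, so the question for uniquely colorable graphs remains open (cf.~\cite{KempeChains}).
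As far as we know, the best general bound for them has been $h(G) \geq k/2+O(1)$, which comes from merging the color classes in pairs.

In this paper we prove Steiner's conjecture, without rounding, for all uniquely colorable graphs, and we prove a corresponding rooted statement.
We do not settle whether these graphs always satisfy Hadwiger's original bound, but we show that they do if the uniqueness is sufficiently robust.

\medskip

\centerline{*}

Graphs are finite and simple. A set of vertices is {\em connected} if it induces a connected subgraph, and two disjoint sets are {\em adjacent} if an edge joins them.
A {\em clique minor} is a family of nonempty connected sets, its {\em branching sets}, any two of which are disjoint and adjacent.
It is {\em traversed by} a set $S$ of vertices if $S$ is covered by the branching sets and meets each of them exactly once.
A {\em coloring} is a partition of the vertex set into nonempty {\em anticliques} (independent sets), called {\em color classes}; so colors carry no names.
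The {\em order} of a coloring or of a clique minor is the number of its members.
A coloring of $G$ is {\em optimal} if it has order $\chi(G)$, and it is a {\em Kempe coloring} if the union of any two classes is connected.
A {\em transversal} of a coloring consists of one vertex from each class.
The graph $G$ is {\em uniquely $k$-colorable} if $\chi(G)=k$ and there is only one optimal coloring;
by the color classes of such a graph we mean the classes of this coloring.

\begin{theorem}
  \label{T1}
  Every uniquely $k$-colorable graph has a clique minor of order $\lceil 2k/3 \rceil$.
\end{theorem}

We derive this from the following rooted statement, which is our main result.

\begin{theorem}
  \label{T2}
  Let $G$ be uniquely $k$-colorable, and let $S$ be a set of at most $2k/3$ vertices from pairwise distinct color classes.
  Then $G$ has a clique minor traversed by $S$ in which every branching set meets at most three color classes.
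\end{theorem}

For arbitrary graphs, the price of dropping uniqueness is logarithmic in the number of colorings.

\begin{theorem}
  \label{T3}
  Every graph $G$ with exactly $N$ optimal colorings satisfies
  \[ \chi(G) \leq {\textstyle\frac{3}{2}}\, h(G)+\log_2 N. \]
\end{theorem}

Finally, the method gives complete answers in the following two situations.

\begin{theorem}
  \label{T4}
  Let $G$ be uniquely $k$-colorable, and suppose that
  \begin{itemize}
    \item[(a)] $G-X$ is uniquely $k$-colorable for every set $X$ containing at most one vertex from each color class, or
    \item[(b)] the color classes are precisely the anticliques of maximum size in $G$.
  \end{itemize}
  Then $h(G) \geq k$. If $k$ is even, then every transversal of the optimal coloring traverses a clique minor.
\end{theorem}

The plan for Theorem~\ref{T2} is as follows. We arrange the color classes in groups of three and order the vertices of each group
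so that cutting the order anywhere yields two connected sets. Choosing one cut per group such that all resulting sets are adjacent
is an instance of $2$-satisfiability. If it has no solution, then a shortest cycle of implications shows how to pass parts of color classes around cyclically,
which produces a second optimal coloring.

\medskip

\centerline{*}

We begin with some well-known facts (cf.~\cite{Kriesell2017,KriesellMohr}), and use them to reduce Theorems~\ref{T1} and~\ref{T3} to Theorem~\ref{T2}.

\begin{lemma}
  \label{L1}
  Let $G$ be uniquely $k$-colorable. Then
  (i) the union of any $\ell$ color classes induces a uniquely $\ell$-colorable graph;
  (ii) the union of any two color classes is connected, and every vertex has a neighbor in each class other than its own;
  (iii) the union $W$ of any three color classes is connected, and so is $W \setminus \{v\}$ for every $v \in W$.
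\end{lemma}

{\bf Proof.}
Every coloring of order at most $\ell$ of the union of $\ell$ classes extends, by the other $k-\ell$ classes, to a coloring of $G$ of order at most $k$. This gives (i).
If the union of two classes were disconnected, then interchanging the two colors on one component would change the partition.
So it is connected, and as both classes are nonempty anticliques, (ii) follows.
For (iii), the two classes not containing $v$ have a connected union, and every other vertex of $W$ has a neighbor in it.
\hspace*{\fill}$\Box$

\medskip

The next argument, which gains two branching sets from two color classes, is due to Kriesell~\cite{Kriesell2017}.

\medskip

{\bf Proof of Theorem~\ref{T1} from Theorem~\ref{T2}.}
We may assume $k \geq 2$. Take two color classes $C,D$ and a leaf $x$ of a spanning tree of $G[C \cup D]$, say $x \in C$.
The set $Y:=(C \cup D) \setminus \{x\}$ is connected and contains $D$, so every vertex outside $Y$ has a neighbor in $Y$.
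Choose a set $S$ of $\lfloor 2(k-2)/3 \rfloor$ neighbors of $x$ from pairwise distinct classes other than $C,D$.
By Lemma~\ref{L1}(i) and Theorem~\ref{T2}, $S$ traverses a clique minor of $G-(C \cup D)$.
Adding $\{x\}$ and $Y$ yields a clique minor of order $\lfloor 2(k-2)/3 \rfloor+2=\lceil 2k/3 \rceil$.
\hspace*{\fill}$\Box$

\medskip

{\bf Proof of Theorem~\ref{T3} from Theorem~\ref{T1}.}
We use induction on $N$, the case $N=1$ being Theorem~\ref{T1}.
If $N \geq 2$, then some vertex lies in different classes $C,D$ of two optimal colorings.
No coloring has both $C$ and $D$ as classes, so one of them, say $C$, occurs in at most $N/2$ optimal colorings.
Then $\chi(G-C)=\chi(G)-1$, and $G-C$ has at most $N/2$ optimal colorings, since each of them extends by $C$ to an optimal coloring of $G$.
Hence $\chi(G)-1 \leq \frac{3}{2}h(G-C)+\log_2 (N/2) \leq \frac{3}{2}h(G)+\log_2 N-1$.
\hspace*{\fill}$\Box$

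\bigskip

\centerline{*}

The heart of the proof is a statement that does not mention colorings.
Let $W_1,\dots,W_m$ be pairwise disjoint sets of vertices of a graph $G$, called {\em groups}.
Suppose that each group has at least two vertices and is linearly ordered from left to right.
The first and the last vertex of a group are its {\em ends}, and its other vertices are {\em inner}.
A {\em cut} of a group is a partition into a nonempty initial segment and a nonempty final segment.

A {\em pointer} $f$ consists of an inner vertex, its {\em pivot}, and a direction, left or right. It {\em belongs} to the group of its pivot.
Let $A(f)$ be the set of vertices of this group that lie strictly ahead of the pivot in the given direction, and let $B(f)$ be the set of those strictly behind it.
Thus the group is the disjoint union of $A(f)$, $B(f)$, and the pivot, and each of $A(f),B(f)$ contains exactly one end.
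Reversing the direction of $f$ gives a pointer $\overline{f}$ with $A(\overline{f})=B(f)$ and $B(\overline{f})=A(f)$.

A {\em chain} is a cyclic sequence $f_1,\dots,f_r$ of $r \geq 2$ distinct pointers such that, for every $j$ modulo $r$,
the pointers $f_j,f_{j+1}$ belong to different groups and $A(f_j)$ is not adjacent to $B(f_{j+1})$.

\begin{lemma}
  \label{L2}
  Suppose that, for every group $W_i$ and each of its ends $w$, all vertices of the other groups have a neighbor in $W_i \setminus \{w\}$.
  Then at least one of the following holds.
  \begin{itemize}
    \item[(i)] There are cuts $W_i=P_i \cup Q_i$ such that, for all $i \not= j$, each of $P_i,Q_i$ is adjacent to each of $P_j,Q_j$.
    \item[(ii)] There is a chain that contains at most two pointers from each group.
  \end{itemize}
\end{lemma}

{\bf Proof.}
We define a digraph $\Gamma$ on the set of all pointers. It has
\begin{itemize}
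  \item a {\em short} arc from $f$ to $g$ if $f,g$ belong to the same group and $A(f)$ is a proper subset of $A(g)$, and
  \item a {\em long} arc from $f$ to $g$ if $f,g$ belong to different groups and $A(f)$ is not adjacent to $B(g)$.
\end{itemize}
A short arc joins two pointers of the same direction, and any two distinct pointers of the same group and direction are joined by a short arc, one way or the other.
The definitions immediately give the following two rules.
\begin{itemize}
  \item[(1)] If $fg$ is an arc, then so is $\overline{g}\,\overline{f}$.
  \item[(2)] If $ff'$ is a short arc and $f'g$ is a long arc, then $fg$ is a long arc.
\end{itemize}

Suppose first that $\Gamma$ has a directed cycle, and let $f_1,\dots,f_r$ be a shortest one.
Its arcs cannot all be short. So if it had a short arc, then some short arc would be followed by a long one, and (2) would give a shorter cycle.
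Hence all its arcs are long, that is, it is a chain.
Assume that two of its pointers $f_i \not= f_j$ have the same group and the same direction, where $f_if_j$ is a short arc.
By (2), $f_if_{j+1}$ is an arc. Following the cycle from $f_{j+1}$ to $f_i$ and returning by this arc, we get a cycle that omits $f_j$, a contradiction.
Thus the chain contains at most one pointer of each direction from each group, and (ii) holds.

Now suppose that $\Gamma$ is acyclic. We argue as in the algorithm for $2$-satisfiability of Aspvall, Plass, and Tarjan~\cite{APT}.
Take a linear order $\prec$ of the pointers with $f \prec g$ for every arc $fg$, and call $f$ {\em positive} if $\overline{f} \prec f$.
Exactly one of $f,\overline{f}$ is positive. Moreover,
\begin{itemize}
  \item[(3)] if $f$ is positive and $fg$ is an arc, then $g$ is positive,
\end{itemize}
because $\overline{g} \prec \overline{f} \prec f \prec g$ by (1).

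Let $Q_i$ consist of the last vertex of $W_i$ and of all inner vertices of $W_i$ whose positive pointer points to the left.
Let $P_i:=W_i \setminus Q_i$. By (3), applied to short arcs, $Q_i$ is a final segment, so $P_i,Q_i$ form a cut.
If the first vertex of $Q_i$ is inner, then its positive pointer $f$ satisfies $A(f)=P_i$; otherwise, $P_i$ is $W_i$ without its last vertex.
Symmetrically, either $Q_i=A(f)$ for the positive pointer $f$ at the last vertex of $P_i$, or $Q_i$ is $W_i$ without its first vertex.

Assume that $Y \in \{P_i,Q_i\}$ and $Z \in \{P_j,Q_j\}$, where $i \not= j$, are not adjacent.
By the hypothesis of the lemma, neither of them is a group without one of its ends.
Therefore, $Y=A(f)$ and $Z=A(g)=B(\overline{g})$ for positive pointers $f,g$.
But then $f\overline{g}$ is a long arc, and $\overline{g}$ is positive by (3), a contradiction. This proves (i).
\hspace*{\fill}$\Box$

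\bigskip

\centerline{*}

Two more lemmas are needed. The first provides the orders. It is the familiar $st$-numbering of a $2$-connected graph,
due to Lempel, Even, and Cederbaum~\cite{LEC}; we include a proof for completeness.

\begin{lemma}~\cite{LEC}
  \label{L3}
  Let $W$ be a connected set such that $W \setminus \{v\}$ is connected for every $v \in W$, and let $s \not= t$ be from $W$.
  Then $W$ has a linear order with first vertex $s$ and last vertex $t$ in which all nonempty initial and final segments are connected.
\end{lemma}

{\bf Proof.}
We build the order from the left, starting with $P=\{s\}$.
Suppose that $P$ and $Q:=W \setminus P$ are connected, $t \in Q$, and $|Q| \geq 2$.
Since $W \setminus \{t\}$ is connected, some $v \in Q \setminus \{t\}$ has a neighbor in $P$.
Choose $v$ such that the component $K$ of $G[Q \setminus \{v\}]$ containing $t$ is as large as possible.
Any other component would contain a vertex $u$ with a neighbor in $P$, because $W \setminus \{v\}$ is connected.
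As $V(K) \cup \{v\}$ is connected and avoids $u$, this would contradict the choice of $v$.
So $Q \setminus \{v\}$ is connected, and we append $v$ to $P$. When only $t$ is left, we put it last.
\hspace*{\fill}$\Box$

\medskip

The second lemma turns a chain into a recoloring. For classes of size two, this recoloring is the exchange along an alternating cycle
of a matching in the complement, as it occurs in~\cite{Kriesell2017} and~\cite{BHLN}.
The set $X$ is needed only for Theorem~\ref{T4}(a) and will be empty otherwise.

\begin{lemma}
  \label{L4}
  Let $G$ be uniquely $k$-colorable, let every group be a union of color classes, and let $f_1,\dots,f_r$ be a chain.
  Let $X$ be a set of inner vertices such that $G-X$ is uniquely $k$-colorable.
  For each $j$, let $C_j$ be a color class of $G-X$ which lies in the group of $f_j$ and does not contain the pivot of $f_j$. With indices modulo $r$, set
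  \[ C_j':=(C_j \cap A(f_j)) \cup (C_{j+1} \cap B(f_{j+1})). \]
  Then (i) each $C_j'$ is an anticlique that meets both $C_j$ and $C_{j+1}$, and
  (ii) the classes $C_1,\dots,C_r$ are not pairwise distinct.
\end{lemma}

{\bf Proof.}
The set $C_j'$ is a union of two anticliques, and these are nonadjacent by the definition of a chain.
Since $C_j$ avoids the pivot of $f_j$, it is the disjoint union of $C_j \cap A(f_j)$ and $C_j \cap B(f_j)$. We show that both parts are nonempty.
Let $y$ be the end contained in $A(f_{j-1})$. It is not in $X$, and it lies outside the group of $f_j$.
By Lemma~\ref{L1}(ii), applied to $G-X$, it has a neighbor in $C_j$.
This neighbor is not in $B(f_j)$, so it is in $A(f_j)$.
In the same way, the end contained in $B(f_{j+1})$ has a neighbor in $C_j \cap B(f_j)$. This proves (i).

If $C_1,\dots,C_r$ were pairwise distinct, then $C_1',\dots,C_r'$ would partition their union.
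Replacing the former sets by the latter would give a coloring of $G-X$ of order $k$.
It would be a new one, since $C_1'$ meets two of the old classes. This contradiction proves (ii).
\hspace*{\fill}$\Box$

\medskip

{\bf Proof of Theorem~\ref{T2}.}
Let $m:=\lfloor |S|/2 \rfloor$, and choose distinct vertices $s_1,t_1,\dots,s_m,t_m$ from $S$.
The number of color classes disjoint from $S$ is $k-|S| \geq |S|/2$, and hence at least $\lceil |S|/2 \rceil$.
So we can form pairwise disjoint groups $W_1,\dots,W_m$, where $W_i$ is the union of the class of $s_i$, the class of $t_i$, and a third class disjoint from $S$.
By Lemma~\ref{L1}(iii) and Lemma~\ref{L3}, we may order $W_i$ from $s_i$ to $t_i$ such that both parts of every cut are connected.
After deleting an end from $W_i$, a whole color class remains. So the hypothesis of Lemma~\ref{L2} holds by Lemma~\ref{L1}(ii).

Suppose that there is a chain $f_1,\dots,f_r$ with at most two pointers from each group.
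For every pointer, two of the three color classes of its group avoid its pivot.
We can therefore assign such a class $C_j$ to each $f_j$ so that two pointers of the same group receive different classes.
Then $C_1,\dots,C_r$ are pairwise distinct, contrary to Lemma~\ref{L4}(ii) with $X=\emptyset$.

Hence Lemma~\ref{L2} provides cuts $W_i=P_i \cup Q_i$ such that parts from different groups are adjacent.
Each part is connected, and $P_i$ is adjacent to $Q_i$ because $W_i$ is connected.
Moreover, $P_i \cap S=\{s_i\}$ and $Q_i \cap S=\{t_i\}$.
If $|S|$ is even, then $\{P_1,Q_1,\dots,P_m,Q_m\}$ is the desired clique minor.
If $|S|$ is odd, then one vertex $s \in S$ and at least one class $C$ disjoint from $S$ are still unused.
The union of $C$ and the class of $s$ is connected and, by Lemma~\ref{L1}(ii), adjacent to all $P_i$ and $Q_i$. We add it as the last branching set.
\hspace*{\fill}$\Box$

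\bigskip

\centerline{*}

The third class of a group has served two purposes: it removed cutvertices, and it allowed a chain to pass through the group twice.
Each hypothesis of Theorem~\ref{T4} takes care of both points, so that groups of two classes suffice.

\medskip

{\bf Proof of Theorem~\ref{T4}.}
Suppose first that $k$ is even, and let $T$ be a transversal. We split the color classes into $k/2$ pairs and take the unions of these pairs as groups.
Let $W=C \cup D$ be a group, with classes $C,D$. It is connected by Lemma~\ref{L1}(ii).
We claim that $W \setminus \{v\}$ is connected for every $v \in W$, say $v \in C$.

In case (a), this follows from Lemma~\ref{L1}(ii), applied to $G-v$.
In case (b), let $\alpha$ be the common size of the color classes, and let $K$ be the vertex set of a component of $G[W \setminus \{v\}]$.
If $K$ meets $C$, then the anticlique $(K \cap C) \cup (D \setminus K)$ meets $C$ and avoids $v$.
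It is thus not a color class and has fewer than $\alpha$ vertices, which means that $|K \cap D| \geq |K \cap C|+1$.
This inequality also holds if $K$ does not meet $C$.
Summing it over all $c$ components gives $\alpha \geq (\alpha-1)+c$. So $c=1$, as claimed.

By Lemma~\ref{L3}, we may order each group such that its ends are its two vertices from $T$ and both parts of every cut are connected.
Again, a group without one of its ends contains a whole color class, so Lemma~\ref{L2} applies.
If it yields cuts, then their $k$ parts form a clique minor traversed by $T$, as in the proof of Theorem~\ref{T2}.
So let us assume that it yields a chain $f_1,\dots,f_r$ with at most two pointers from each group.

In case (a), we define a set $X$ and assign classes to the pointers of the chain, group by group.
If a group contains just one of these pointers, or two whose pivots lie in different classes, then each of them receives the class that avoids its pivot.
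If a group $C \cup D$ contains two of them, $f$ and $g$, and both pivots (which may coincide) lie in $C$,
then we put the pivot of $f$ into $X$, assign $C \setminus X$ to $f$, and assign $D$ to $g$.
The set $X$ has at most one vertex in each group, so $G-X$ is uniquely $k$-colorable, and its color classes are those of $G$ with the vertices of $X$ removed.
The assigned classes are pairwise distinct and avoid the respective pivots, contrary to Lemma~\ref{L4}(ii).

In case (b), let $X=\emptyset$, and let $C_j$ be the class of the group of $f_j$ that avoids its pivot; repetitions are now allowed.
By Lemma~\ref{L4}(i), each $C_j'$ is an anticlique meeting two different color classes, so $|C_j'|<\alpha$. However,
\[ \sum_{j=1}^r |C_j'| \;=\; \sum_{j=1}^r \big(|C_j \cap A(f_j)|+|C_j \cap B(f_j)|\big) \;=\; r \alpha, \]
a contradiction. This settles the case of even $k$.

Finally, let $k$ be odd, where we may assume $k \geq 3$. Take a color class $C$ and a vertex $x \in C$.
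By Lemma~\ref{L1}(i), the graph $G-C$ is uniquely $(k-1)$-colorable and inherits (a) or (b), respectively, with $k-1$ in place of $k$.
By Lemma~\ref{L1}(ii), its coloring has a transversal consisting of neighbors of $x$.
This transversal traverses a clique minor of order $k-1$ in $G-C$, and adding $\{x\}$ gives $h(G) \geq k$.
\hspace*{\fill}$\Box$

\medskip

The proof of Theorem~\ref{T1} is constructive. Given any graph with a coloring of order $k$, it finds in polynomial time
either another coloring of order at most $k$ or a clique minor of order $\lceil 2k/3 \rceil$.

Two questions remain. The first is whether the factor $\frac{2}{3}$ in Theorems~\ref{T1} and~\ref{T2} can be raised, perhaps up to $1$.
By the examples mentioned at the beginning, no larger factor is possible if one assumes only that the coloring is optimal, or only that it is a Kempe coloring.
The second is whether Theorem~\ref{T2} holds for every Kempe coloring of order $k$.
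In that generality it would be asymptotically best possible, and it would determine the constant asked for by
Bonamy, Heinrich, Legrand-Duchesne, and Narboni~\cite{BHLN}.
In our proof of Theorem~\ref{T2}, the only step that needs more than a Kempe coloring is Lemma~\ref{L4}(ii).

\bigskip

\centerline{*}

\end{document}
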